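\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\Ap}{Ap}
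\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\prim}{prim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[]{Poles and monodromy for Calabi--Yau degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a family of Calabi--Yau varieties degenerating over a punctured disc, Halle and
Nicaise attach a motivic zeta function, and they ask whether each of its poles produces
an eigenvalue of monodromy. We answer this question for all sch\"on degenerations of
Calabi--Yau complete intersections in Gorenstein toric Fano varieties, in every
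dimension. Our first main result is a tropical formula for the zeta function, which we
then rewrite in terms of Koszul complexes of the mirror superpotential. Our second main
result is that a pole of order $j$ forces a Jordan block of size at least $j$ with the
expected eigenvalue. As an application, every sch\"on degeneration of quintic threefolds,
or of Calabi--Yau complete intersections in projective space, has the monodromy property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the simplest case of our results. Let $X \subseteq \P^n$ be a smooth
hypersurface of degree $n+1$ over $\K = \C(t)$, for instance a family of quintic
threefolds, and let $\omega$ be a volume form on $X$. There are two quite different ways
to measure how $X$ degenerates at $t = 0$. The topological one is the action of
\define{monodromy} on the cohomology of a nearby fiber. The arithmetic one is the
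\define{motivic zeta function} $Z_{X,\omega}(T)$, a rational series whose $d$th
coefficient is the volume of the set of points of $X$ over $\C((t^{1/d}))$. Its
denominator is a product of terms $1 - \L^a T^b$, and the ratios $a/b$ that cannot be
removed are its \define{poles}. Following Halle and Nicaise \cite{HN11,HN12,HN18}, $X$
has the \define{monodromy property} if $e^{2\pi\sqrt{-1}s}$ is an eigenvalue of monodromy
for every pole $s$. Whether all Calabi--Yau varieties have this property is the global
counterpart of Igusa's monodromy conjecture.

We assume that $X$ is \define{sch\"on}. Once the orders of vanishing of the coefficients
of its equation have been prescribed, in any way at all, this condition holds for a
general choice of their leading terms. The orders of vanishing subdivide the Newton
polytope, and every maximal cell supplies a candidate pole. Many candidates give no
eigenvalue, and the problem is to show that all of those cancel.

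\begin{ntheorem}[Corollary~\ref{c:projective}]
Let $X$ be a sch\"on Calabi--Yau hypersurface or complete intersection in $\P^n_\K$.
Then $X$ has the monodromy property. Moreover, if $Z_{X,\omega}(T)$ has a pole of order
$j$ at $s$, then monodromy has a Jordan block of size at least $j$ with eigenvalue
$e^{2\pi\sqrt{-1}s}$.
\end{ntheorem}

There is no restriction on the dimension or on the shapes of the cells, and the statement
holds in the equivariant Grothendieck ring itself. Halle and Nicaise proved the monodromy
property for abelian varieties \cite{HN11} and for varieties with an equivariant Kulikov
model \cite{HN18}. In both cases there is only one pole. They also showed that the
\emph{largest} pole always gives an eigenvalue, and that quartic surfaces can already have
more than one pole. Jaspers \cite{Jas} studied K3 surfaces with triple-point-free models,
Overkamp \cite{Ove} treated Kummer surfaces, and Nicaise, Overholser and Ruddat \cite{NOR}
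computed the zeta functions of a toric degeneration of the quartic and of its mirror. See
\cite{Lun} for a survey.

The local analogue of our setting is that of Newton non-degenerate singularities. It was
studied by Loeser \cite{Loe}, by Lemahieu and Van Proeyen \cite{LVP} and Bories and Veys
\cite{BV} in three variables, and by Larson, Payne and Stapledon \cite{LPS} for
simplicial Newton polyhedra. In the local problem an eigenvalue may be found at any nearby
point. Here it has to appear in the cohomology of a single compact variety.

The theorem above is a case of Theorem~\ref{t:main}, which applies to the Calabi--Yau
complete intersections of Batyrev and Borisov \cite{BB} in all Gorenstein toric Fano
varieties. When the ambient variety has no crepant toric resolution, we use intersection
cohomology and the completed Grothendieck ring. We now outline the proof.

Our first step is a tropical formula for the zeta function (Theorem~\ref{t:tropical}), in
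the spirit of \cite{BN,NPS,Sta}. It can be rearranged as a sum
$\sum_G p_G Z_G(T)$ over the cells $G$ of the subdivision. Here $p_G$ is a class in the
Grothendieck ring and $Z_G(T)$ is a purely combinatorial series. We interpret these series
on the \emph{mirror} side. The cones over the cells form a fan, and the toric variety of
this fan carries a function $W$, the mirror superpotential, which is homogeneous for an
action of $\C^*$. Up to a triangular change of basis, the relevant $Z_G(T)$ are Hilbert
series of Koszul complexes of $dW$. Their poles therefore come only from $\C^*$-fixed
critical points of $W$.

Such a critical point produces two compact toric subvarieties with non-zero intersection
number, and hence a non-zero local $h$-polynomial (Theorem~\ref{t:fixed}). Stapledon's
non-negative formula for the limit mixed Hodge numbers \cite{Sta} converts this into a
Jordan block. The argument applies to a class of cells that we call \emph{essential}. For
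the remaining cells we use Theorem~\ref{t:fixed} a second time, with the roles of $X$ and
its mirror exchanged, and conclude that $p_G = 0$ (Theorem~\ref{t:vanish}).

Several ideas here have earlier sources. The choice of the two subvarieties, by the signs
of the coordinates of a distinguished lattice point, is adapted from the non-vanishing
argument of \cite{LPS}. The cancellation of poles for pyramids of height one is familiar
from \cite{LVP,BV,LPS}. The pairing of contributions from dual faces, and the use of
Koszul complexes for mirror pairs, go back to Borisov and Mavlyutov \cite{BM}.

Finally, we point out what is left open. Our proof uses the sch\"on condition throughout,
and says nothing about arbitrary degenerations. We also expect that the poles are, up to
sign, exponents of the Picard--Fuchs equation of $\omega$, but we do not prove this.

\subsection{Organization of the paper}
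Section~\ref{s:geometry} introduces the zeta function and our class of varieties.
Section~\ref{s:trop} proves the tropical formula. Section~\ref{s:comb} develops the
combinatorics of critical points on toric varieties. Section~\ref{s:main} contains the
proof of the main theorem, and Section~\ref{s:app} gives applications and an example.

\medskip
\noindent{\it Notation and conventions.}
Cohomology has complex coefficients, and $\K = \C(t)$. We identify $[s] \in \Q/\Z$ with
$e^{2\pi\sqrt{-1}s}$. A lattice polytope $G$ is placed at height one and identified with
the cone over it. We write $\rk G = \dim G + 1$ for the dimension of this cone, so the
empty polytope is the zero cone. A Laurent polynomial is \define{smooth} if it has no
common zero with its differential on the torus. It is \define{non-degenerate} if its
restriction to each non-empty face of its Newton polytope is smooth.

\section{Geometry of degenerations}\label{s:geometry}

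\subsection{The equivariant Grothendieck ring}
Let $\cM$ be the Grothendieck ring of complex varieties with a good action of
$\hat\mu = \varprojlim \mu_d$, localized at $\L = [\A^1]$, as in \cite[Section~2.2]{HN18}.
An equivariant affine bundle of rank $j$ over $V$ has class $\L^j[V]$. It follows that
\begin{equation}\label{e:torus}
[V \times (\C^*)^j] = (\L-1)^j [V]
\end{equation}
when $\hat\mu$ acts diagonally, by translation on the second factor. A rational
cocharacter $w$ of a torus defines an action of $\hat\mu$ by translation by
$\exp(2\pi\sqrt{-1}w)$. Reversing the sign convention here changes all classes by an
automorphism of $\cM$ fixing $\L$, and is harmless. Let $\hat\cM$ be the completion of
$\cM$ with respect to dimension. It is an algebra over $\Z((\L^{-1}))$.

\subsection{The motivic zeta function}
Let $X$ be smooth and proper over $\K$, with a volume form $\omega$. For $d \ge 1$, choose
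a $\mu_d$-equivariant weak N\'eron model of $X$ over $\C[[t^{1/d}]]$. Let $C_d(i)$ be the
part of its special fiber along which $\omega$ has order $i$ in $t^{1/d}$. Then
\[
Z_{X,\omega}(T) = \sum_{d \ge 1} \sum_{i \in \Z} [C_d(i)]\, \L^{-i} T^d \in \cM[[T]]
\]
is independent of the models \cite[Sections~2.2--2.3]{HN18}.

\begin{definition}
Let $j: \Q \to \N$ be a function. A series $Z(T)$ has \define{poles bounded by $j$} if
there are a finite set $\Theta \subseteq \Q$ and an integer $b > 0$ with
$b\Theta \subseteq \Z$ such that
\[
Z(T) \prod_{s \in \Theta} (1 - \L^{bs}T^b)^{j(s)}
\]
is a polynomial in $T$.
\end{definition}

This property is preserved by linear combinations. It implies that the pole at $s$ has
order at most $j(s)$ in the sense of \cite[Section~3.2]{HN18}. If $Z_{X,\omega}(T)$ has
poles bounded by a function that vanishes whenever $[s]$ is not an eigenvalue of monodromy
on $H^*(X)$, then $X$ has the monodromy property of \cite[Section~2.3]{HN18}.

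\subsection{Calabi--Yau complete intersections}\label{s:setup}
Let $M$ be a lattice of rank $n$ with dual $N$, and let $\T = \Spec \C[M]$. Fix lattice
polytopes $P_1,\ldots,P_k \subseteq M_\R$ whose sum $P$ is \define{reflexive}. That is,
$P$ is full-dimensional and $\min_P v = -1$ for each primitive inner facet normal $v$.
Let $f_i \in \K[M]$ have Newton polytope $P_i$, and set
\[
X^\circ = \{ f_1 = \cdots = f_k = 0 \} \subseteq \T_\K, \qquad
\omega = \Res \frac{d\log x_1 \wedge \cdots \wedge d\log x_n}{f_1 \cdots f_k}.
\]
We assume that $X^\circ$ is non-empty. Let $\bar X$ be its closure in the toric variety
$\P$ of the normal fan of $P$.

We combine the equations by the Cayley trick. Let $L = M \oplus \Z^k$, of rank $r = n+k$,
and write
\[
F = y_1f_1 + \cdots + y_kf_k = \sum_u a_u(t) x^u \in \K[L], \qquad
\beta = (0,1,\ldots,1) \in L.
\]
Let $\Pi$ be the Newton polytope of $F$ and $C$ the cone over it. The dual cone $C^\vee$
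is generated by the set $R$ consisting of the last $k$ coordinate functions and the
vectors $(v, -\min_{P_1}v, \ldots, -\min_{P_k}v)$, for the facet normals $v$ of $P$.
Reflexivity gives
\begin{equation}\label{e:gor}
\la \rho, \beta \ra = 1 \quad \text{for all } \rho \in R.
\end{equation}

Let $\nu$ be the lower convex envelope on $\Pi$ of $u \mapsto \ord_t a_u$, extended
homogeneously to $C$. Its domains of linearity form a regular subdivision $\cS$ of $\Pi$.
For a cell $G \in \cS$, let $L_G$ be the lattice of points of $L$ in the span of $G$, and
let $\nu_G$ be the linear function on this span that extends $\nu|_G$. The
\define{initial form} $f_G \in \C[L_G]$ is the sum of the monomials $x^u$ with $u \in G$
and $\ord_t a_u = \nu(u)$, each multiplied by the leading coefficient of $a_u$. We call
$X^\circ$ \define{sch\"on} if $f_G$ is smooth for every non-empty cell $G$.
\emph{We assume this from now on.}

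\begin{lemma}\label{l:transversal}
Let $\phi_1,\ldots,\phi_m$ be Laurent polynomials such that $\sum_{i \in I} y_i\phi_i$ is
smooth for every non-empty $I$. Then the $d\phi_i$ are linearly independent at each common
zero of the $\phi_i$.
\end{lemma}
\begin{proof}
The non-zero coefficients of a linear relation are the coordinates $y_i$ of a singular
point.
\end{proof}

A singular point, over $\bar\K$, of the restriction of $F$ to a face of $\Pi$ would
specialize to a singular point of some $f_G$. Hence $F$ is non-degenerate, and by
Lemma~\ref{l:transversal}, $\bar X$ meets the orbits of $\P$ transversally. In particular,
suppose that $\P' \to \P$ is a \define{crepant toric resolution}. This means that $\P'$ is
smooth and its ray generators $v$ satisfy $\min_P v = -1$. Then the closure $X$ of
$X^\circ$ in $\P'$ is smooth and $\omega$ is a volume form on it.

\begin{example}\label{e:quintic}
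Consider the quintic threefold with affine equation
\[
t^2 + tx_1 + x_1^5 + x_2^5 + x_3^5 + x_4^5 = 0.
\]
To avoid a translation, we keep these exponents and take $\beta$ to be the point
$(1,1,1,1)$ at height one. If $\epsilon_i$ are the standard basis vectors, the maximal
cells are the simplices $G_1$ and $G_2$ with vertices
\[
0, \epsilon_1, 5\epsilon_2, 5\epsilon_3, 5\epsilon_4 \qquad \text{and} \qquad
\epsilon_1, 5\epsilon_1, 5\epsilon_2, 5\epsilon_3, 5\epsilon_4.
\]
The family is sch\"on, since each $f_G$ has affinely independent exponents.
\end{example}

\section{Tropical geometry}\label{s:trop}

In this section we express the zeta function in terms of $\cS$. For $w \in N_\Q$, let
$m_i(w)$ be the minimum of $\ord_t(a) + \la w,u\ra$ over the terms $ax^u$ of $f_i$. Let
$\init_w f_i$ be the corresponding initial form, and set
\[
h(w) = -\sum_i m_i(w), \qquad
\init_w X^\circ = \{ \init_w f_1 = \cdots = \init_w f_k = 0 \} \subseteq \T.
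\]
The variety $\init_w X^\circ$ has the $\hat\mu$-action defined by $w$, and it is smooth of
codimension $k$, or empty, by Lemma~\ref{l:transversal}.

Let $w \in \frac1d N$. After substituting $t^wx$ for $x$ and dividing $f_i$ by
$t^{m_i(w)}$, we obtain a smooth scheme over $\C[[t^{1/d}]]$ with special fiber
$\init_w X^\circ$. Its sections are the points of $X^\circ$ of valuation $w$, and $\omega$
has order $d\,h(w)$ on it. Since $h$ tends to infinity with $w$, we may define
\[
Z(T) = \sum_{d \ge 1} \sum_{w \in \frac1d N} [\init_w X^\circ]\, \L^{-d\,h(w)} T^d
\in \hat\cM[[T]].
\]
Its $d$th coefficient is the motivic integral of $|\omega|$ over
$X^\circ(\C((t^{1/d})))$. A proper closed subvariety has measure zero, so $Z(T)$ is the
image of $Z_{X,\omega}(T)$ for any smooth compactification $X$ on which $\omega$ is a
volume form.

The polynomial $f_G$ is invariant under the $\hat\mu$-action on $\Spec \C[L_G]$ defined by
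$-\nu_G$. Using this action, set
\[
U_G = [f_G = 0] - [f_G = 1] \in \cM.
\]
Thus $U_\emptyset = 1$. Consider the cone
\[
\hat Q = \{ (m,d) \in L^\vee_\R \times \R_{\ge 0} \mid
\la m,u\ra + d\,\nu(u) \ge 0 \text{ for all } u \in C \}.
\]
Let $\hat Q_G$ be the face on which equality holds for all $u \in G$, and set
\[
H_G(T) = (1-\L)^{r - \rk G} \sum_{(m,d)} \L^{-\la m,\beta\ra} T^d \in \Z((\L^{-1}))[[T]],
\]
where $(m,d)$ runs over the lattice points in the relative interior of $\hat Q_G$. These
relative interiors partition the part of $\hat Q$ where $d > 0$.

\begin{theorem}\label{t:tropical}
We have
\[
(-1)^r \L^k Z(T) = \sum_{G \in \cS} (-1)^{\rk G}\, U_G\, H_G(T).
\]
If $X$ is the closure of $X^\circ$ in a crepant toric resolution of $\P$, then each
$H_G(T)$ has coefficients in $\Z[\L^{\pm1}]$, and the formula holds in $\cM[[T]]$ with
$Z_{X,\omega}(T)$ in place of $Z(T)$.
\end{theorem}
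\begin{proof}
Fix $d$ and $w \in \frac1d N$. The lattice points $(m,d)$ of $\hat Q$ over $w$ are those
with
\[
m = (dw,\, j_1 - d\,m_1(w), \ldots, j_k - d\,m_k(w)), \qquad j_i \in \N.
\]
For these, $\la m,\beta\ra = d\,h(w) + \sum j_i$. If $I = \{ i \mid j_i = 0\}$, then
$(m,d)$ is interior to $\hat Q_{G_I}$, where $G_I$ is the cell with initial form
$\sum_{i \in I} y_i \init_w f_i$.

Consider the function $\phi = \sum_{i=1}^k y_i \init_w f_i$ on $\T \times \A^k$. It is
invariant under the action defined by $(w,-m_1(w),\ldots,-m_k(w))$. Over the locus where
a given $\init_w f_i$ is non-zero, we can solve for $y_i$, and so identify
$\{\phi = 0\}$ with $\{\phi = 1\}$ equivariantly. Hence
$[\phi = 0] - [\phi = 1] = \L^k[\init_w X^\circ]$. Stratifying $\A^k$ by its coordinate
tori and using \eqref{e:torus}, we obtain
\begin{equation}\label{e:cayley}
\L^k [\init_w X^\circ] = \sum_{I \subseteq \{1,\ldots,k\}}
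(\L-1)^{n + |I| - \rk G_I}\, U_{G_I}.
\end{equation}
For each $i \notin I$, insert the factor $1 = \sum_{j_i \ge 1} (\L-1)\L^{-j_i}$. Summing
over $w$ and $d$ gives the first claim.

Now let $\P'$ be a crepant toric resolution. Choose an integer $B$ larger than all
differences between the numbers $\ord_t a_u$. Write $w = \sum w_v v$ in terms of the
generators of the smallest cone of $\P'$ containing it. Let $E = \{v \mid w_v \ge B\}$,
and obtain $\bar w$ from $w$ by replacing $w_v$ with $B$ for $v \in E$. For fixed $d$
there are finitely many $\bar w$.

Some vertex of $P_i$ minimizes all generators of this cone at once. Comparing with that
vertex shows that the exponents of $\init_w f_i$ minimize every $v \in E$. Therefore
$\init_w f_i = \init_{\bar w} f_i$, the variety $\init_{\bar w}X^\circ$ is invariant under
the subtorus $\T_E$ spanned by $E$, and
$h(w) = h(\bar w) + \sum_{v \in E} (w_v - B)$.

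The polyhedra $\bar w + \sum_{v \in E} \R_{\ge 0}v$ are disjoint and contain all of
$\frac1d N$. They define a smooth separated toric scheme over $\C[[t^{1/d}]]$ with generic
fiber $\P'$, and the closure of $X$ in it is an equivariant weak N\'eron model. The piece
of its special fiber indexed by $\bar w$ is
$\A^{E} \times (\init_{\bar w}X^\circ/\T_E)$, and $\omega$ has order $d\,h(\bar w)$ there.

Apply \eqref{e:cayley} on the torus $\T/\T_E$. This writes the $d$th coefficient of
$\L^kZ_{X,\omega}(T)$ as a finite $\Z[\L^{\pm1}]$-linear combination of the $U_G$. The
coefficient of each $U_G$ is the one found above, because
$\sum_{a \ge 0}(\L-1)\L^{-a} = \L$.
\end{proof}

\begin{example}\label{e:candidates}
The rays of $\hat Q$ with $d>0$ correspond to the maximal cells $G$, and
$\la m,\beta\ra = -d\,\nu_G(\beta)$ on such a ray. So the candidate poles are the numbers
$\nu_G(\beta)$. In Example~\ref{e:quintic}, the coordinates of $\beta$ with respect to the
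vertices of $G_1$ and $G_2$ are
\[
\bigl(-\tfrac35, 1, \tfrac15, \tfrac15, \tfrac15\bigr) \qquad \text{and} \qquad
\bigl(\tfrac14, \tfrac{3}{20}, \tfrac15, \tfrac15, \tfrac15\bigr).
\]
The candidates are $-1/5$ and $1/4$.
\end{example}

\section{The combinatorics of critical points}\label{s:comb}

This section is independent of the previous two, and we reuse the letters $C$, $R$,
$\beta$, $\nu$ and $\cS$ in a more general setting. Let $C$ be a full-dimensional pointed
rational cone with respect to a lattice $\Lambda$. Every fan subdivides $C$, and has a
chosen non-zero lattice point on each ray, called a \define{generator}. For a subdivision
of a lattice polytope, the generators are the vertices. We identify a simplicial cone with
its set of generators.

Let $Y(\Sigma)$ be the toric variety of a fan $\Sigma$. For $G \in \Sigma$, write $O(G)$
for the orbit and $Y(\Sigma)_G$ for its closure. We call $G$ \define{interior} if it meets
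the interior of $C$. The orbits of the interior cones form the \define{central fiber},
which is the complete fiber of $Y(\Sigma) \to \Spec \C[C^\vee \cap \Lambda^\vee]$ over the
vertex.

\subsection{Local $h$-polynomials}
We write $g([G,G'];t)$ for Stanley's $g$-polynomial of an interval in a face poset
\cite{Stanley}. It is the Poincar\'e polynomial, in half degrees, of the stalk along
$O(G')$ of the intersection complex of the closure of $O(G)$. If $*$ denotes the opposite
poset, then for $G_1 \subsetneq G_2$ we have \cite[Corollary~8.3]{Stanley}
\begin{equation}\label{e:inverse}
\sum_{G_1 \subseteq G \subseteq G_2} (-1)^{\rk G} g([G_1,G];t)\, g([G,G_2]^*;t) = 0.
\end{equation}

Let $\Sigma'$ refine $\Sigma$, and let $G \in \Sigma'$ be contained in $G' \in \Sigma$.
The \define{local $h$-polynomial} \cite[Definition~4.7]{Sta} is
\begin{equation}\label{e:localh}
l_{G'}(\Sigma',G;t) = \sum_{G \subseteq G_1 \subseteq G'} (-1)^{\rk G' - \rk G_1}
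h(\lk_{\Sigma'|_{G_1}}(G);t)\, g([G_1,G']^*;t),
\end{equation}
where $G_1$ runs over faces of $G'$ and $h$ denotes the toric $h$-polynomial. For a
simplicial link, the value of $h$ at $1$ is the number of maximal cones.

We say that $G$ has \define{simplicial link} if each cone containing it has the form
$G + \sigma$, with the generators of $\sigma$ linearly independent modulo $G$. Then
$Y(\Sigma')_G$ is a simplicial toric variety, and its intersection complex is the constant
sheaf. The \define{carrier} of a cone of $\Sigma'$ is the smallest cone of $\Sigma$
containing it. We will use the toric decomposition theorem in the following form; see
\cite[Theorem~5.1]{dCMM}, \cite[Section~7]{Stanley} and \cite[Sections~4 and~6]{KS}.

\begin{theorem}\label{t:decomp}
Let $\pi: Y(\Sigma') \to Y(\Sigma)$ be the natural map, and let $G \in \Sigma'$.
\begin{enumerate}
\item $R\pi_* IC_{Y(\Sigma')_G}$ is a direct sum of shifts of the complexes
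$IC_{Y(\Sigma)_{G'}}$ for $G' \supseteq G$, and the graded multiplicity of
$IC_{Y(\Sigma)_{G'}}$ is $l_{G'}(\Sigma',G;t)$.
\item If $G$ has simplicial link, then for each $G' \in \Sigma$ containing $G$,
\[
\sum_{G''} (t-1)^{\rk G' - \rk G''} =
\sum_{G \subseteq G_1 \subseteq G'} l_{G_1}(\Sigma',G;t)\, g([G_1,G'];t),
\]
where $G''$ runs over the cones of $\Sigma'$ that contain $G$ and have carrier $G'$.
\item $l_C(\Sigma',G;t)$ is the Poincar\'e polynomial, in half degrees, of the image of
$IH_c^*(Y(\Sigma')_G) \to IH^*(Y(\Sigma')_G)$.
\end{enumerate}
\end{theorem}

Part (2) is obtained from (1) by taking stalks. Part (3) is obtained by letting $\Sigma$
consist of the faces of $C$, since $IH_c^* \to IH^*$ is zero on an affine toric variety of
positive dimension with a fixed point. In particular, local $h$-polynomials have
non-negative coefficients.

A \define{box point} of a simplicial cone $\tau$ is a lattice point
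$\sum_{u \in \tau} a_uu$ with all $0 < a_u < 1$. Let $\bx(\tau)$ be their number. The zero
cone has one box point.

\subsection{Critical points}
A \define{potential} is a function $W = \sum_{\rho \in R} c_\rho x^\rho$, where $R$ is a
finite set of non-zero lattice points of $C^\vee$. Suppose that $G \in \Sigma$ has
simplicial link. The affine open subset of $Y(\Sigma)_G$ attached to $G + \sigma$ is a
finite quotient of the product of $\C^\sigma$ and a torus. On this chart $x^\rho$, for
$\rho \in G^\perp$, is a character times $\prod_{u \in \sigma} x_u^{\la \rho,u\ra}$.

We call a point of $Y(\Sigma)_G$ \define{critical} if the pullback of $W$ to such a chart
is critical above it. The critical points form a closed set. It contains the support of
the vanishing cycles of $W$ on the constant sheaf, because on a chart these vanish
wherever $W$ is a submersion.

Suppose that $G + \sigma$ is interior. For $u \in \sigma$, set
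\[
R_u(G+\sigma) = \{ \rho \in R \cap G^\perp \mid \la \rho,u\ra = 1, \
\la \rho,u'\ra = 0 \text{ for } u' \in \sigma \setminus \{u\} \},
\]
and let $W_u$ be the sum of the terms $c_\rho x^\rho$ with $\rho \in R_u(G+\sigma)$. Every
monomial of $W$ vanishes on $O(G+\sigma)$. So if $\tilde y$ is a point of the big torus
mapping to $y \in O(G+\sigma)$, then
\begin{equation}\label{e:critical}
y \text{ is critical} \iff W_u(\tilde y) = 0 \text{ for all } u \in \sigma.
\end{equation}
For an interior cone $\sigma$ of a simplicial fan, with $G$ the zero cone, we write
$\Ap(\sigma) = \{u \in \sigma \mid R_u(\sigma) \ne \emptyset\}$.

\subsection{Fixed critical points}\label{s:fixed}
We now assume that $W$ is non-degenerate with all $c_\rho \ne 0$, that $R$ generates
$C^\vee$, and that $\beta \in \Lambda$ satisfies $\la \rho,\beta\ra = 1$ for all
$\rho \in R$. Then $W$ has weight one for the action of $\C^*$ defined by $\beta$.

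Let $\nu$ be a convex, rational, piecewise linear function on $C$, and let $\cS$ be the
fan of its domains of linearity. Let $\cT$ be a simplicial refinement of $\cS$ on whose
generators $\nu$ is integral. An orbit $O(G)$ of $Y(\cS)$ or $Y(\cT)$ is fixed by $\beta$
exactly when $\beta$ is in the span of $G$. In that case we call $G$ \define{fixed of
level} $\nu_G(\beta)$, where $\nu_G$ is the linear extension of $\nu|_G$. Fixed cones are
interior, since no $\rho \in R$ vanishes on $\beta$.

Let $\Crit_s \subseteq Y(\cT)$ be the set of critical points in the fixed orbits of level
$s$. It is a complete variety.

\begin{theorem}\label{t:fixed}
Suppose that $\Crit_s$ is non-empty and that its image in $Y(\cS)$ has dimension $j-1$.
Then there are cones $\tau \in \cT$ and $G \in \cS$ with $\tau \subseteq G$ such that
\begin{enumerate}
\item $\tau$ has a box point $b$ with $\nu(b) \equiv s \pmod \Z$,
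\item $l_G(\cT,\tau;t) \ne 0$,
\item $l_C(\cS,G;t)$ has non-zero coefficients in two degrees that differ by $j-1$.
\end{enumerate}
In particular, if $\nu = 0$, then $l_C(\cT,\tau;t) \ne 0$ for some $\tau$ with a box
point.
\end{theorem}
\begin{proof}
Write $Y = Y(\cT)$, and let $D_u$ be the divisor of a generator $u$. The class
$H = \sum \nu(u)D_u$ is the pullback of an ample class on $Y(\cS)$. Let
$H_1,\ldots,H_{j-1}$ be pullbacks of general hyperplane sections for a very ample multiple
of this class. Then $\Crit_s \cap H_1 \cap \cdots \cap H_{j-1}$ is non-empty. Choose a cone
$\sigma$ that is maximal among those whose orbit meets this set.

On the complete variety $Y_\sigma$, the derivative $\partial W/\partial x_u$ vanishes
identically unless $u \in \Ap(\sigma)$. For $u \in \Ap(\sigma)$ it cuts out an effective
$\Q$-divisor $B_u$, and $B_u$ is equivalent to $-D_u|_{Y_\sigma}$ because $W$ is a
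function. By maximality of $\sigma$, the intersection of all the $B_u$ and $H_i$ in
$Y_\sigma$ lies in the torus $O(\sigma)$. Being complete, this intersection is finite.

For non-empty $I \subseteq \Ap(\sigma)$, the set $\bigcup_{u \in I} R_u(\sigma)$ is the
part of $R$ on which $\sum_{u \in I} u + 2\sum_{u \in \sigma \setminus I} u$ takes its
minimum value $1$. So $\sum_{u \in I}W_u$ is the restriction of $W$ to a face of its
Newton polytope, and is smooth. By Lemma~\ref{l:transversal} and Bertini's theorem, the
$B_u$ and $H_i$ meet properly in $O(\sigma)$. Their number is therefore $\dim Y_\sigma$,
and their intersection number is positive. We conclude that
\begin{equation}\label{e:nonzero}
\int_{Y_\sigma} H^{j-1} \prod_{u \in \Ap(\sigma)} D_u \ne 0.
\end{equation}

Write $\beta = \sum_{u \in \sigma} b_uu$. Pairing with an element of $R_u(\sigma)$ shows
that $b_u = 1$ for $u \in \Ap(\sigma)$. Define faces of $\sigma$ by
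\[
\tau = \{u \mid b_u \notin \Z\}, \quad
\sigma_+ = \tau \cup \{u \mid b_u \in \Z_{>0}\}, \quad
\sigma_- = \tau \cup \{u \mid b_u \in \Z_{\le 0}\} \cup \Ap(\sigma).
\]
Then $\sigma_+ \cup \sigma_- = \sigma$ and $\sigma_+ \cap \sigma_- = \tau \cup \Ap(\sigma)$.
The point $b = \beta - \sum \lfloor b_u \rfloor u$ is a box point of $\tau$, and it
satisfies (1).

We claim that $\sigma_+$ and $\sigma_-$ are interior. It suffices to show that no
$\rho \in R$ vanishes on either. We have $\sum b_u \la \rho,u\ra = 1$, so some term is
positive, and $\rho$ does not vanish on $\sigma_+$. If $\rho$ vanished on $\sigma_-$, then
all terms of this sum would be non-negative integers. Exactly one $u \in \sigma$ would
then have $\la \rho,u\ra \ne 0$, and the value would be $1$. But then
$u \in \Ap(\sigma) \subseteq \sigma_-$, a contradiction.

Thus $Y_{\sigma_+}$ and $Y_{\sigma_-}$ are complete, and define classes
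$\xi_\pm \in H_c^*(Y_\tau)$. The product $\xi_- \cdot H^{j-1}\xi_+$ is a positive multiple
of \eqref{e:nonzero}. Hence $H^{j-1}$ acts non-trivially on the image of
$H_c^*(Y_\tau) \to H^*(Y_\tau)$.

Now apply Theorem~\ref{t:decomp}(1) to $Y_\tau \to Y(\cS)$. The resulting decompositions
of $H_c^*(Y_\tau)$ and $H^*(Y_\tau)$ are compatible with each other and with
multiplication by $H$. So there is a cone $G$ satisfying (2) for which $H^{j-1}$ acts
non-trivially on the image of $IH_c^*(Y(\cS)_G) \to IH^*(Y(\cS)_G)$.
Theorem~\ref{t:decomp}(3) gives (3). If $\nu = 0$, then $\cS$ consists of the faces of
$C$, and $l_C(\cS,G;t) \ne 0$ forces $G = C$.
\end{proof}

\subsection{Essential polytopes}
In this subsection subdivisions have no new vertices. We regard a lattice polytope $G$ as
a full-dimensional cone, with respect to the lattice $L_G$ of points in its span.

\begin{definition}
A lattice polytope $G$ is \define{essential} if it has a regular triangulation $\cT_G$
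such that every potential has a critical point in the central fiber of $Y(\cT_G)$. We call
$\cT_G$ a \define{witness}. The empty polytope is essential.
\end{definition}

\begin{example}
By \eqref{e:critical}, a simplex is essential if and only if it is not a pyramid of
lattice height one. The unit square is not essential. Here $Y(\cT_G)$ is the total space
of $\mathcal{O}(-1)^{\oplus 2}$ over $\P^1$, and the two normal derivatives of a general
potential have no common zero on $\P^1$.
\end{example}

Let $G$ be an essential cell of a regular subdivision $\cS$ of a lattice polytope. A pair
$(\cS',\cT)$ of refinements of $\cS$ is \define{adapted} to $G$ if $G$ is a cell of $\cS'$
with simplicial link, and $\cT$ is a regular triangulation refining $\cS'$ whose
restriction to $G$ is a witness.

Adapted pairs exist. To obtain $\cS'$, pull in turn all vertices that are not in $G$. Each
such vertex is then the apex of a pyramid in every cell containing it. To obtain $\cT$,
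refine $\cS'$ by generic heights that induce a witness on $G$. The restriction of an
adapted pair to a cell of $\cS$ containing $G$ is again adapted.

\begin{lemma}\label{l:lift}
Let $(\cS',\cT)$ be adapted to $G$, and let $W$ be a potential. Then every critical point
in the central fiber of $Y(\cS')_G$ is the image of a critical point of $Y(\cT)$.
\end{lemma}
\begin{proof}
Let $y \in O(G+\sigma)$ be such a point, and lift it to $\tilde y$ in the big torus. The
cone $G+\sigma$ is interior, so no $\rho \in R$ vanishes on both $G$ and $\sigma$. Hence
\[
W' = \sum_{\rho \in R \cap \sigma^\perp} c_\rho\, \tilde y^{\rho}\, x^{\rho|_{L_G}}
\]
is a potential for $G$. It has a critical point in $O(\tau)$ for some $\tau \in \cT|_G$
that is interior to $G$. Lift this point to $\tilde z$ in the subtorus with cocharacter
lattice $L_G$.

The cone $\tau + \sigma$ belongs to $\cT$, and the image of $\tilde y \tilde z$ in
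$O(\tau+\sigma)$ lies over $y$. We check \eqref{e:critical} at this point. For
$u \in \tau$, we have $W_u(\tilde y\tilde z) = W'_u(\tilde z) = 0$. For $u \in \sigma$, we
have $R_u(\tau+\sigma) = R_u(G+\sigma)$, because an element of $C^\vee$ that vanishes on
$\tau$ vanishes on $G$. So $W_u(\tilde y\tilde z) = W_u(\tilde y) = 0$.
\end{proof}

For a lattice polytope $G'$, consider the convex hull of the non-zero lattice points of
the dual cone of $G'$. Triangulate its compact faces. Taking cones gives a simplicial fan
$\Delta$ on the dual cone, whose generators are the vertices of these faces. We call
$\Delta$ a \define{dual fan} of $G'$. For a face $G$ of $G'$, let $G^*$ be the dual face.

\begin{lemma}\label{l:essential}
Let $G$ be an essential face of a lattice polytope $G'$, and let $(\cS',\cT)$ be a pair of
subdivisions of $G'$ adapted to $G$. Then $G'$ is essential in each of the following
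cases.
\begin{enumerate}
\item $l_{G'}(\cS',G;t) \ne 0$.
\item $l_{G^*}(\Delta,\tau;t) \ne 0$ for some cone $\tau \subseteq G^*$ with a box point,
in a dual fan $\Delta$ of $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be the map from $Y(\cS')_G$ to the affine toric variety of $G'$, and let $W$ be
a potential. Suppose that a summand of $R\pi_*\C$ has non-zero $W$-vanishing cycles at the
vertex. By proper base change, $W$ has a critical point in the central fiber of
$Y(\cS')_G$. By Lemma~\ref{l:lift}, it then has one in the central fiber of $Y(\cT)$.

In case (1), Theorem~\ref{t:decomp} provides a summand supported at the vertex. Its
vanishing cycles are non-zero for every $W$, so $\cT$ is a witness.

In case (2), we use the summand $IC_V$, where $V$ is the affine toric variety with monoid
$G^* \cap L_{G'}^\vee$. Let $R$ be any finite set of exponents that generates the monoid
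of the dual cone of $G'$, and let $W$ have general coefficients. For a face $E$ of $G^*$,
let $\Vol(E)$ be the normalized volume of the part of $E$ below the compact faces used to
define $\Delta$, with $\Vol(0) = 1$. For $E \ne 0$, the Milnor fiber of $W$ at the vertex
meets the orbit of $E$ in a set of Euler characteristic $(-1)^{\dim E - 1}\Vol(E)$. This
is the toric form of the formula of Kouchnirenko and Varchenko \cite[Section~3]{MT}. Hence
the Euler characteristic of the vanishing cycles of $IC_V$ at the vertex is
\[
-\sum_{E \subseteq G^*} (-1)^{\dim E}\, \Vol(E)\, g([E,G^*]^*;1).
\]
The volume of a maximal cone of $\Delta|_E$ is the total number of box points of its
faces. So $\Vol(E) = \sum_{\tau \subseteq E} \bx(\tau)\, h(\lk_{\Delta|_E}(\tau);1)$. By
\eqref{e:localh}, the Euler characteristic equals
\[
\pm \sum_{\tau \subseteq G^*} \bx(\tau)\, l_{G^*}(\Delta,\tau;1),
\]
which is non-zero. Thus a general $W$ with exponents in $R$ has a critical point in the
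central fiber of $Y(\cT)$. This fiber is complete, so the condition is closed in the
coefficients, and it holds for all such $W$. As $R$ can be arbitrarily large, $\cT$ is a
witness.
\end{proof}

\section{Degenerations of Calabi--Yau varieties}\label{s:main}

We return to the notation of Section~\ref{s:setup}. For $s \in \Q$, let $J(s)$ be the
largest size of a Jordan block with eigenvalue $[s]$ for the action of monodromy on the
intersection cohomology $IH^*(\bar X)$. We set $J(s) = 0$ if $[s]$ is not an eigenvalue.
Our main result is the following.

\begin{theorem}\label{t:main}
Let $X^\circ$ be a sch\"on complete intersection whose Newton polytopes have reflexive
sum. Then $Z(T) \in \hat\cM[[T]]$ has poles bounded by $J$. If $X$ is the closure of
$X^\circ$ in a crepant toric resolution of $\P$, then $Z_{X,\omega}(T) \in \cM[[T]]$ has
poles bounded by $J$.
\end{theorem}

Define classes $p_G \in \cM$ recursively, and series $Z_G(T)$, by
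\[
(-1)^{\rk G}U_G = \sum_{G_1 \subseteq G} p_{G_1}\, g([G_1,G];\L), \qquad
Z_G(T) = \sum_{G' \supseteq G} g([G,G'];\L)\, H_{G'}(T).
\]
Then Theorem~\ref{t:tropical} reads
\begin{equation}\label{e:sum}
(-1)^r\L^k Z(T) = \sum_{G \in \cS} p_G\, Z_G(T).
\end{equation}
We will show that $p_G = 0$ if $G$ is not essential, and that $Z_G(T)$ has poles bounded
by $J$ if $G$ is essential.

\subsection{Cells that are not essential}

\begin{theorem}\label{t:vanish}
If $G \in \cS$ is not essential, then $p_G = 0$ in $\cM$.
\end{theorem}
\begin{proof}
We use induction on $\rk G$. Let $\Delta$ be a dual fan of $G$. The toric variety
$Y(\Delta)$ has open torus $\Spec \C[L_G]$, and $f_G$ is a non-degenerate potential on it.
All exponents of $f_G$ have height one, and they generate the cone over $G$. So the
hypotheses of Section~\ref{s:fixed} hold for $\Delta$ and $f_G$, with $\nu = 0$ and with
the height function $\delta \in L_G^\vee$ in the role of $\beta$.

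The empty face of $G$ is essential, and its dual face is the whole dual cone. By
Lemma~\ref{l:essential}(2), the local $h$-polynomial of $\tau$ in $\Delta$ vanishes for
every $\tau$ with a box point. By Theorem~\ref{t:fixed}, $f_G$ has no critical point in a
fixed orbit of $Y(\Delta)$.

We claim that $[f_G = 0] = [f_G = 1]$, where both loci are now taken in $Y(\Delta)$. Every
point of $Y(\Delta)$ has a limit under $\delta$. Let $\sigma$ be a fixed cone, and write
$\delta = \sum_{u \in \sigma} b_uu$. The set $A_\sigma$ of points with limit in
$O(\sigma)$ is the subvariety of the affine chart of $\sigma$ on which $x_u = 0$ whenever
$b_u \le 0$. It suffices to prove the claim on each $A_\sigma$.

Let $u \in \Ap(\sigma)$, so that $b_u = 1$. Suppose that a monomial of $f_G$ is non-zero
on $A_\sigma$ and involves $x_u$. Since it has weight one, its exponent lies in
$R_u(\sigma)$. The monomial $z$ of any one element of $R_u(\sigma)$ splits off a factor:
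$A_\sigma = \A^1 \times A'$, with $z$ the coordinate on $\A^1$. On this product,
\[
f_G = z\,\phi_u + \psi,
\]
where $\psi$ is a function on $A'$ and $\phi_u$ is pulled back from $O(\sigma)$. Over the
locus $\phi_u \ne 0$, projection to $A'$ identifies $\{f_G = 0\}$ with $\{f_G = 1\}$
equivariantly. By \eqref{e:critical}, the $\phi_u$ have no common zero in $O(\sigma)$.
Stratifying $O(\sigma)$ by the first $u$ with $\phi_u \ne 0$ proves the claim.

Now we compute $[f_G = 0] - [f_G = 1]$ orbit by orbit. Suppose that $\tau \in \Delta$ has
carrier $G_1^*$, for a face $G_1$ of $G$. Then $f_G$ restricts to $f_{G_1}$ on $O(\tau)$.
By \eqref{e:torus}, this orbit contributes $(\L-1)^{\dim G_1^* - \dim \tau}\,U_{G_1}$.
Summing with Theorem~\ref{t:decomp}(2), and then using \eqref{e:inverse}, we obtain
\begin{align*}
0 &= \sum_{G_1 \subseteq G_2 \subseteq G} U_{G_1}\, g([G_1,G_2]^*;\L)\,
l_{G_2^*}(\Delta,0;\L) \\
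&= \sum_{G_2 \subseteq G} (-1)^{\rk G_2}\, p_{G_2}\, l_{G_2^*}(\Delta,0;\L).
\end{align*}
The term with $G_2 = G$ is $\pm p_G$. If $G_2$ is a proper face and
$l_{G_2^*}(\Delta,0;t) \ne 0$, then $G_2$ is not essential by
Lemma~\ref{l:essential}(2), so $p_{G_2} = 0$ by induction. Hence $p_G = 0$.
\end{proof}

\subsection{Jordan blocks}
Let $R$ be as in Section~\ref{s:setup}, and fix a potential
\[
W = \sum_{\rho \in R} c_\rho x^\rho
\]
with general coefficients. By \eqref{e:gor}, the hypotheses of Section~\ref{s:fixed} hold
for any triangulation $\cT$ that refines $\cS$ without new vertices.

\begin{remark}
For a nef partition, $W$ is a superpotential for the mirror family of \cite{BB}. In the
language of \cite{Wit}, the triangulation $\cT$ selects a phase of the mirror, and $\beta$
acts as the $R$-symmetry.
\end{remark}

\begin{lemma}\label{l:jordan}
If $\Crit_s \subseteq Y(\cT)$ is non-empty and its image in $Y(\cS)$ has dimension $j-1$,
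then $J(s) \ge j$.
\end{lemma}
\begin{proof}
Let $V$ be the hypersurface defined by $F$ in the projective toric variety of $\Pi$.
Stapledon's formula \cite[Definition~4.20, Corollary~5.12]{Sta} for its equivariant limit
mixed Hodge numbers is
\begin{multline*}
uv \sum_{p,q,\alpha} h^{p,q}(IH_{\prim}^{r-2}(V_\infty))_\alpha\, \alpha\, u^pv^q \\
= \sum_{G \in \cS} v^{\rk G}\, l^*(G,\nu|_G;uv^{-1})\, l_\Pi(\cS,G;uv).
\end{multline*}
By \cite[Example~4.13, Remark~4.16]{Sta}, the local weighted $h^*$-polynomial that appears
here is
\[
l^*(G,\nu|_G;u) = \sum_{\tau \in \cT|_G} l_G(\cT,\tau;u) \sum_{b} [\nu(b)]\, u^{\deg b},
\]
where $b$ runs over the box points of $\tau$ and $\deg b$ is the height of $b$.

All terms are non-negative. By Theorem~\ref{t:fixed}, the generalized $[s]$-eigenspace of
$IH^{r-2}_{\prim}(V_\infty)$ therefore has non-zero graded pieces in two weights that
differ by $2(j-1)$. Its weight filtration is the monodromy filtration, so it contains a
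Jordan block of size at least $j$.

If $k = 1$, then $V = \bar X$ and we are done. In general we may assume that $j \ge 2$ or
$s \notin \Z$, since $IH^0(\bar X) \ne 0$. The intersection cohomology groups below are
semisimple local systems on a Zariski open subset of the $t$-line, because they underlie
polarizable variations of Hodge structure. So the block lies in a non-constant simple
summand of $IH^*(V)$.

Let $\mathbb{B} \to \P$ be the toric $\P^{k-1}$-bundle with homogeneous fiber coordinates
$y_1,\ldots,y_k$, and let $V' \subseteq \mathbb{B}$ be defined by $F$. The map $V' \to V$
is proper and birational, so $IH^*(V)$ is a summand of $IH^*(V')$. Both $V'$ and $\bar X$
meet the torus orbits transversally, so their intersection complexes are restricted from
the ambient varieties. Moreover, $\mathbb{B} \setminus V'$ is an $\A^{k-1}$-bundle over
$\P \setminus \bar X$.

The groups $IH^*(\P)$ and $IH^*(\mathbb{B})$ are constant. The long exact sequences of the
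two complements thus show that $IH^{m+2k-2}(V')$ and $IH^m(\bar X)$ have the same
non-constant composition factors. Hence our summand occurs in $IH^*(\bar X)$.
\end{proof}

\subsection{Essential cells}

\begin{theorem}\label{t:koszul}
If $G \in \cS$ is essential, then $Z_G(T) \in \Z((\L^{-1}))[[T]]$ has poles bounded by
$J$.
\end{theorem}
\begin{proof}
Choose $(\cS',\cT)$ adapted to $G$. We will show that
\begin{equation}\label{e:combination}
\sum_{G' \supseteq G} l_{G'}(\cS',G;\L)\, Z_{G'}(T)
\end{equation}
has poles bounded by $J$. The coefficient of $Z_G(T)$ here is $1$, and every $G'$ with a
non-zero coefficient is essential by Lemma~\ref{l:essential}(1). So the theorem will
follow by descending induction on $\rk G$.

\emph{The Koszul complex.}
Let $A$ be the monoid algebra of $\hat Q$, so that $Y(\cS) = \Proj A$. Give $(m,d)$ the
bidegree $(\la m,\beta\ra, d)$. In Hilbert series we record the bidegree $(a,d)$ by
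$\L^{-a}T^d$. The cone dual to $\hat Q$ is the epigraph of $\nu$ in $L_\R \times \R$.
Subdivide it by the graphs of $\nu$ over the cones of $\cS'$, together with their sums
with the vertical ray. In the resulting toric variety, let $\cX$ be the orbit closure of
the graph over $G$.

Then $\cX$ is simplicial and proper over $\Spec A$. Away from the divisor of the vertical
ray it is a Seifert $\C^*$-bundle over $Y(\cS')_G$. Let $\Omega^p$ be the sheaf of
reflexive $p$-forms on $\cX$, and consider the complex
\[
(\Omega^\bullet, dW \wedge).
\]
Its hypercohomology groups $\mathbb{H}^i$ are finitely generated $A$-modules. Since $W$
has bidegree $(1,0)$, they are bigraded once we lower the first degree on $\Omega^p$ by
$p$.

\emph{Its Hilbert series.}
On an affine chart, the part of $\Omega^p$ of weight $m$ is the $p$th exterior power of
the span of the smallest face of the dual cone containing $m$ \cite[Section~4]{Dan}.
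Filter by the dimension of this face. Each orbit $O$ of $\cX$ then contributes
$\binom{\dim O}{p}$ copies of the canonical sheaf of $\bar O$.

If $O$ maps onto the orbit $O'$ of $\Spec A$, then
$R\Gamma(\bar O,\mathcal{O}) = \Gamma(\bar{O'},\mathcal{O})$. By Grothendieck duality,
the cohomology of the canonical sheaf of $\bar O$ is the canonical module of $\bar{O'}$,
placed in degree $\dim O - \dim O'$. This module is spanned by the lattice points interior
to the corresponding face of $\hat Q$.

Orbits whose cones contain the vertical ray contribute only in degree $d = 0$. The others
correspond to the cells $G'' \supseteq G$ of $\cS'$. If $G''$ has carrier $G' \in \cS$,
then its orbit has dimension $r+1-\rk G''$, and its contribution to the alternating sum of
the Hilbert series of the $\mathbb{H}^i$ is
\[
(1-\L)(\L-1)^{\rk G' - \rk G''} H_{G'}(T).
\]
By Theorem~\ref{t:decomp}(2), this alternating sum equals $1-\L$ times
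\eqref{e:combination}, plus a constant. It is therefore enough to show that the Hilbert
series of each $\mathbb{H}^i$ has poles bounded by $J$.

\emph{Its support.}
Let $S \subseteq \Spec A$ be the support of $\mathbb{H}^i$. For $s \in \Q$, let $S_s$ be
the part of $S$ where all monomials with $\la m,\beta\ra \ne -sd$ vanish. It is the vertex
or empty for all but finitely many $s$. We claim that $\dim S_s \le J(s)$.

A point of $S_s$ other than the vertex determines a point $y_0 \in Y(\cS)$ in a fixed
orbit of level $s$. The Koszul complex is the invariant part of the Koszul complex on each
smooth chart, so it is exact away from the critical points. Hence there is a critical
point of $Y(\cS')_G$ over $y_0$. It lies in the central fiber, because fixed cones are
interior.

By Lemma~\ref{l:lift}, there is a critical point of $Y(\cT)$ over $y_0$. The set of all
such points is complete and invariant under $\beta$, so it contains a fixed point, and
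this point has level $s$. Thus $y_0$ is in the image of $\Crit_s$. The claim now follows
from Lemma~\ref{l:jordan}.

\emph{Its denominator.}
For each $s$ with $\dim S_s > 0$, choose $\dim S_s$ bihomogeneous elements of $A$, with
bidegrees on the ray through $(-s,1)$, that cut $S_s$ down to the vertex. Taking powers,
we may assume that they all have the same degree $d = b$. Add to these the monomials
$x^{(\rho,0)}$ for $\rho \in R$.

Suppose that these elements had a common zero in $S$ other than the vertex. Their zero set
is closed and invariant under the two-dimensional torus that defines the bigrading, so it
would contain a one-dimensional orbit of this torus. On such an orbit, all non-vanishing
monomials have bidegree on a single ray. If this ray is $d = 0$, then some
$x^{(\rho,0)}$ is non-zero on the orbit, since $R$ generates $C^\vee$. Otherwise the orbit
lies in some $S_s$. Both cases are impossible.

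So $\mathbb{H}^i$ is finite over the polynomial ring on the chosen elements. The
denominator of its Hilbert series is a product of a power of the unit $1-\L^{-1}$ and the
factors $(1-\L^{bs}T^b)^{\dim S_s}$. Its poles are therefore bounded by $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first statement follows from \eqref{e:sum}, Theorem~\ref{t:vanish} and
Theorem~\ref{t:koszul}. Suppose that $\P$ has a crepant toric resolution. By
Theorem~\ref{t:tropical}, the identity \eqref{e:sum} then holds in $\cM[[T]]$ for
$Z_{X,\omega}(T)$, and each $Z_G(T)$ has coefficients in $\Z[\L^{\pm1}]$. So the
numerators given by Theorem~\ref{t:koszul} also have coefficients in $\Z[\L^{\pm1}]$, and
the second statement follows.
\end{proof}

\section{Applications to the monodromy property}\label{s:app}

\begin{corollary}\label{c:projective}
Let $X$ be the closure of a sch\"on complete intersection $X^\circ$, as in
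Section~\ref{s:setup}, in a crepant toric resolution of $\P$. Then $X$ has the monodromy
property. If $Z_{X,\omega}(T)$ has a pole of order $j$ at $s$, then the monodromy on
$H^*(X)$ has a Jordan block of size at least $j$ with eigenvalue $e^{2\pi\sqrt{-1}s}$.

This applies in particular to sch\"on complete intersections in $\P^n_\K$ of degrees
$d_1,\ldots,d_k$ with $\sum d_i = n+1$, whose equations have the full simplices as their
Newton polytopes.
\end{corollary}
\begin{proof}
By the decomposition theorem, $IH^*(\bar X)$ is a summand of $H^*(X)$, compatibly with
monodromy. So the first two claims follow from Theorem~\ref{t:main}. In the last case, a
translate of the sum of the Newton polytopes is the reflexive simplex with $\P = \P^n$.
\end{proof}

\begin{corollary}
With $X$ as above, if monodromy is unipotent, then all poles of $Z_{X,\omega}(T)$ are
integers. If monodromy has finite order, then all poles are simple.
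\end{corollary}

\begin{example}
We return to the quintic of Example~\ref{e:quintic}. By Example~\ref{e:candidates}, its
candidate poles are $-1/5$ and $1/4$.

The coordinates of $\beta$ in $G_2$ are not integers, so $\Ap(G_2)$ is empty and the point
$O(G_2)$ is critical. By Lemma~\ref{l:jordan}, $\sqrt{-1}$ is an eigenvalue of monodromy.

On the other hand, $G_1$ is a pyramid of height one over a face in the coordinate
hyperplane of $x_1$, with apex $\epsilon_1$. Thus $W_{\epsilon_1}$ is a single monomial,
and the point $O(G_1)$ is not critical. Correspondingly, no primitive fifth root of unity
is an eigenvalue. Indeed, on the faces of $G_2$ the function $\nu$ takes values in
$\frac14\Z$ at lattice points. The faces of $G_1$ that contain $\epsilon_1$ have no box
points. Every remaining cell $G$ contains the vertex $0$, so $Y(\cS)_G$ is affine of
positive dimension and $l_\Pi(\cS,G;t) = 0$. Hence $J(-1/5) = 0$, and the candidate $-1/5$
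cancels in $\cM[[T]]$.
\end{example}

\end{document}
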